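\documentclass[pra,aps,nofootinbib,twocolumn,notitlepage,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Hh}{H_{\mathrm{hop}}}

\begin{document}

\title{Analog quantum simulation of chiral magnetic dynamics at finite gauge coupling using optical superlattices in a cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Optical superlattices were recently proposed as simulators of chiral magnetic dynamics in the Schwinger model, at zero gauge coupling and, for continuous chirality injection, at small fermion mass. We remove both restrictions. The fermionic part of the model maps exactly onto a tilted Rice-Mele chain for every mass and drive. The gauge field is supplied by a single cavity mode, pumped by a beam whose sign flips at a point that travels along the chain. For an explicit pump profile of finite optical resolution, the sweep-averaged interaction equals the lattice Coulomb energy, with no truncation of the electric field and for any number of flavors. Starting from the atom-cavity master equation, we prove an error bound for the full many-body state. Photon loss and spontaneous emission reduce to gauge-invariant dephasing, and a cooperativity linear in the system size suffices to obtain the vector current to a given accuracy at a given time.
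\end{abstract}

\maketitle

\section{Introduction}

An imbalance between right- and left-handed fermions drives an electric current along a magnetic field. This chiral magnetic effect (CME)~\cite{Fukushima} is sought in heavy-ion collisions and studied in Dirac semimetals~\cite{Li}. In a strong field it is described by the massive Schwinger model~\cite{Schwinger,Coleman}, where chirality changes through the fermion mass and through the anomaly. The second mechanism needs an electric field, and so a nonzero gauge coupling $g$.

Kharzeev and Kikuchi isolated the first mechanism by setting $g=0$, and simulated two chiral quenches digitally~\cite{KK}. The same limit is used in Ref.~\cite{Saporiti}. Gupta and Santos recently showed that this free model can be realized as a Rice-Mele chain in an optical superlattice~\cite{GS}. Their mapping is exact for a quench of the topological angle. For a quench of the chiral chemical potential $\mu_5$ it relies on an expansion in the mass $m$, and they find it faithful when $m$ and $\mu_5$ are below about half the hopping amplitude. They leave the dynamical gauge field as an open problem.

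Several analog routes to $g\neq0$ are known. Optical-lattice experiments realize quantum link models in which the electric field takes two values~\cite{Yang,Zhang}. Larger field ranges have been proposed using a condensate on every link~\cite{Kasper,Zache}. Lerose encodes the model in a domain wall of a two-dimensional qubit array, by projecting on a low-energy manifold, and bounds the error due to the finite width of the array~\cite{Lerose}. One can also eliminate the field through Gauss's law~\cite{Hamer,Muschik}. This avoids truncation but requires an interaction that grows linearly with distance. For trapped ions, that interaction has been designed by numerically optimizing individually addressed beams~\cite{Davoudi}.

Here we extend the superlattice simulator to the complete lattice Schwinger model, with arbitrary $m$, $g$, flavor number and time-dependent drive, and without additional lattice sites. We first make the Rice-Mele mapping exact. Our central result is then a closed-form cavity pump that produces the Coulomb term, together with rigorous bounds on the error of the simulated dynamics. We build on the laser-painted interactions of Bonifacio, Piazza and Donner~\cite{Bonifacio}. They showed, in mean-field theory and for an adiabatic cavity, that a scanned pump generates an interaction given by the autocorrelation of its profile. Related multiplexing ideas appear in Refs.~\cite{Periwal,Baumgartner}. To our knowledge, the exact Coulomb profile, its use for a gauge theory, and the error bounds for this system are new. All results are analytical.

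Section~\ref{sec:model} defines the model and the quenches, and Sec.~\ref{sec:eng} constructs the simulator. Section~\ref{sec:results} applies it to both quenches and states the error bounds. Section~\ref{sec:concl} summarizes the results and their limits. The proofs are in the appendices.

\section{Theoretical Model}
\label{sec:model}

\subsection{Chiral anomaly and electric back-reaction}

For $N_f$ flavors of equal mass the anomaly relation reads ($\hbar=1$)
\begin{equation}
\partial_\mu J_5^\mu=\frac{N_f\,g}{\pi}E+2im\,\bar\psi\gamma_5\psi .
\label{eq:anomaly}
\end{equation}
In one dimension the axial density equals the vector current $J$ up to a sign convention, and $J$ acts back on the field through $\dot E=-gJ$. At $m=0$ a uniform current therefore oscillates at the frequency~\cite{Schwinger,Coleman}
\begin{equation}
\omega=g\sqrt{N_f/\pi}.
\label{eq:omega}
\end{equation}
At $g=0$ both the anomalous term and the oscillation are absent. Large $N_f$ is also relevant to the CME: if $E$ is uniform across the magnetic field, the degenerate orbitals of the lowest Landau level act as flavors.

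\subsection{Quench protocols}

The topological angle can be written as a background field $g\vartheta/2\pi$. A chiral rotation trades it for a phase $\theta=-\vartheta/N_f$ of the mass and a chiral chemical potential $\mu_5=-\dot\theta/2$. References~\cite{KK,GS} use the rotated form. Their two protocols start from the ground state at zero angle.

\paragraph*{(i) Topological angle quench.} The angle jumps at $t=0$ and is then held fixed.

\paragraph*{(ii) Chiral chemical potential quench.} The angle grows linearly, as $\theta=-2\mu_5t$ in the rotated form or $\vartheta=2N_f\mu_5t$ in the unrotated one.

We treat $m$, $\theta$, $\mu_5$ and $\vartheta$ as independent functions of time, which covers both forms of both protocols.

\subsection{Lattice formulation}

Consider staggered fermions~\cite{KS} $\chi_{j,f}$ of flavor $f$ on an open chain with spacing $a$. The sites are $j=0,\dots,N-1$, with $N\geq4$ even. Link $n=0,\dots,N-2$ joins sites $n$ and $n+1$. Each flavor is at half filling. With $\hat n_{j,f}=\chi_{j,f}^\dagger\chi_{j,f}$ and $\hat n_j=\sum_f\hat n_{j,f}$, Gauss's law fixes the electric flux $L_n$ in terms of the charges $q_j$:
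\begin{equation}
L_n=\sum_{j\leq n}q_j,\qquad q_j=\hat n_j-N_f\frac{1-(-1)^j}{2}.
\end{equation}
Neutrality gives $L_{-1}=L_{N-1}=0$. After the link variables are removed~\cite{Hamer}, the Hamiltonian is
\begin{equation}
H=\sum_nh_n+m\cos\theta\sum_j(-1)^j\hat n_j+\frac{g^2a}{2}\sum_n\mathcal E_n^2 ,
\label{eq:H}
\end{equation}
where $\mathcal E_n=L_n+\vartheta/2\pi$ and, with $w=1/2a$,
\begin{align}
h_n&=-\sum_f\big(z_n\chi_{n+1,f}^\dagger\chi_{n,f}+\mathrm{h.c.}\big),\\
z_n&=-\frac{\mu_5}{2}+i\Big[w-(-1)^n\frac m2\sin\theta\Big].
\end{align}
For $g=0$ and $N_f=1$ this is Eq.~(3) of Ref.~\cite{GS}. Our main observable is the conserved vector current,\footnote{At $\theta=\mu_5=0$ this is the bilinear given in the appendix of Ref.~\cite{GS}. The main text of that work uses a combination proportional to $h_n$. Our error bounds apply to both.}
\begin{equation}
J_n=i\sum_f\big(z_n\chi_{n+1,f}^\dagger\chi_{n,f}-\mathrm{h.c.}\big),
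\label{eq:J}
\end{equation}
and its average $\bar J=N^{-1}\sum_nJ_n$. It obeys Amp\`ere's law, $i[H,L_n]=-J_n$. We write
\begin{equation}
v=N_f\max_{n,t}|z_n(t)|,
\end{equation}
so that $\|h_n\|\leq v$ and $\|J_n\|\leq v$.

\section{Hamiltonian Engineering}
\label{sec:eng}

\subsection{Exact mapping to the Rice-Mele model}

Write $z_n=T_ne^{i\Phi_n}$, with $\Phi_n(t)$ piecewise smooth. There are only two values, $(T_e,\Phi_e)$ on even links and $(T_o,\Phi_o)$ on odd links. As in Ref.~\cite{GS}, we remove the phases with $R=\exp(i\sum_j\beta_j\hat n_j)$, where $\beta_{n+1}-\beta_n=\Phi_n$ and $\beta_0=0$. The solution of this recursion is
\begin{equation}
\beta_j=j\,\frac{\Phi_e+\Phi_o}{2}+\big[1-(-1)^j\big]\frac{\Phi_e-\Phi_o}{4}.
\end{equation}
The transformed Hamiltonian is $\tilde H=R^\dagger HR+\sum_j\dot\beta_j\hat n_j$. The last term is neglected in Ref.~\cite{GS}, but it is just a tilt plus a sublattice offset. The term linear in $\vartheta$ is also a tilt, because $\sum_nL_n=-\sum_jjq_j$. Since $R$ commutes with every $L_n$, we obtain, up to a constant,
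\begin{equation}
\tilde H=H_{\rm RM}+\frac{g^2a}{2}\sum_nL_n^2 .
\label{eq:Htilde}
\end{equation}
Here $H_{\rm RM}$ is a tilted Rice-Mele Hamiltonian~\cite{RM},
\begin{align}
H_{\rm RM}={}&-\sum_{n,f}T_n\big(\chi_{n+1,f}^\dagger\chi_{n,f}+\mathrm{h.c.}\big)\notag\\
&+\sum_j\big[(-1)^j\Delta+jF\big]\hat n_j,
\end{align}
with
\begin{equation}
\begin{split}
\Delta&=m\cos\theta-\tfrac14(\dot\Phi_e-\dot\Phi_o),\\
F&=\tfrac12(\dot\Phi_e+\dot\Phi_o)-g^2a\,\vartheta/2\pi .
\end{split}
\label{eq:controls}
\end{equation}
No expansion has been made. A jump of $\Phi_n$ appears as an impulse in $\Delta$ and $F$.

\subsection{Superlattice and cavity realization}

We take $N_f$ decoupled tubes of spin-polarized fermions, one per flavor. The two depths and the relative phase of the superlattice set $T_e$, $T_o$ and $\Delta$~\cite{GS}, and a field gradient sets $F$. In this frame $J_n$ is the ordinary atomic current, which can be measured bond by bond~\cite{Impertro}.

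The tubes are placed in a cavity with a single mode $b$ of linewidth $\kappa$, with all sites at equivalent points of the mode. Atoms at site $j$ scatter a transverse pump into the cavity with amplitude $\eta_j(t)$. The pump lies above the dispersively shifted cavity resonance by $\Delta_c>0$. In the standard dispersive description~\cite{Mivehvar},
\begin{align}
H_c={}&-\Delta_cb^\dagger b+\sum_jq_j\big(\eta_jb^\dagger+\eta_j^*b\big)\notag\\
&+\sum_ju_j\hat n_j .
\label{eq:Hc}
\end{align}
The constant part of $q_j$ is supplied by a coherent drive through a mirror. The light shift of the pump is $u_j=|\eta_j|^2/U_0$, where $U_0$ is the cavity shift per atom.

We model spontaneous emission as on-site dephasing~\cite{Pichler} at the rate $\Gamma_j=4|\eta_j|^2/(\kappa C)$. Here $C=4g_0^2/(\kappa\Gamma_a)$ is the single-atom cooperativity, $g_0$ the atom-cavity coupling and $\Gamma_a$ the atomic linewidth. With $\D[X]\rho=X\rho X^\dagger-\frac12\{X^\dagger X,\rho\}$, the joint state obeys
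\begin{align}
\dot\varrho={}&-i[H_{\rm RM}+H_c,\varrho]+\kappa\D[b]\varrho\notag\\
&+\sum_{j,f}\Gamma_j\D[\hat n_{j,f}]\varrho .
\label{eq:micro}
\end{align}
Equation~\eqref{eq:micro} is our model of the device. The error bounds below involve no further approximation.

\subsection{Coulomb energy from a traveling phase step}

Suppose that the pump has opposite signs on the two sides of link $n$. The cavity then sees the charge on the left minus the charge on the right, which is $2L_n$. The resulting energy shift is proportional to $L_n^2$, and moving the step along the chain adds up these terms.

A sharp step cannot be imaged, but a smooth one gives the same sum exactly. Let $k$ run over the $N$ odd multiples of $\pi/N$ in $(-\pi,\pi)$, and define
\begin{align}
s(x)&=\frac1N\sum_k\frac{\sin[k(x+\frac12)]}{2\sin(k/2)},\label{eq:s}\\
p(x)&=s(x)-s(x-1)=\frac{\sin\pi x}{N\sin(\pi x/N)} .\label{eq:p}
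\end{align}
The function $s$ interpolates a square wave of height $\pm\frac12$. We move it across the chain once per time $\tau$:
\begin{equation}
s_j(t)=s(x_t-j),\qquad x_t=Nt/\tau-1 .
\end{equation}
With $p_n(t)=p(x_t-n)$, summation by parts gives
\begin{equation}
S(t)\equiv\sum_js_j(t)\,q_j=\sum_np_n(t)\,L_n .
\label{eq:S}
\end{equation}
An overline will denote the average over one sweep. The $p_n$ satisfy $\overline{p_np_{n'}}=\delta_{nn'}/N$ (App.~\ref{app:pump}), and we arrive at the operator identity
\begin{equation}
\overline{S^2}=\frac1N\sum_nL_n^2 .
\label{eq:parseval}
\end{equation}
Also, $S=0$ at all multiples of $\tau$.

We choose the pump
\begin{equation}
\eta_j=\alpha\Big[\Delta_cs_j+i\Big(\dot s_j+\frac\kappa2s_j\Big)\Big],
\label{eq:pump}
\end{equation}
with $\alpha>0$ fixed by
\begin{equation}
\alpha^2\Delta_c=G\equiv Ng^2a/2 .
\end{equation}
The imaginary part cancels the lag of the cavity, in the spirit of derivative pulse shaping~\cite{Motzoi}. For frozen atoms the cavity amplitude is then exactly $\alpha S(t)$ at any sweep speed. The atoms acquire the energy $GS^2$ and the dissipator $\kappa\alpha^2\D[S]$ (App.~\ref{app:global}).

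The pump consists of $N$ plane waves, with wave numbers $k$ and frequency offsets $kN/\tau$. An acousto-optic deflector driven by $N$ tones produces a field of this form. Since $|k|<\pi$, a numerical aperture $\lambda/2d$ is enough, where $\lambda$ is the pump wavelength and $d$ the distance between sites.

All sites see the same waveform up to a delay, so $\overline{u_j}$ is an irrelevant constant and $\Gamma=\overline{\Gamma_j}$ is uniform. Averaging with Eq.~\eqref{eq:parseval} and undoing $R$ leads to
\begin{equation}
\dot\sigma=-i[H,\sigma]+\gamma\sum_n\D[L_n]\sigma+\Gamma\sum_{j,f}\D[\hat n_{j,f}]\sigma ,
\label{eq:open}
\end{equation}
where $H$ is the full Hamiltonian~\eqref{eq:H} and
\begin{equation}
\begin{split}
\gamma&=\frac{g^2a}{2}\,\frac{\kappa}{\Delta_c},\\
\Gamma&\leq\frac{g^2a}{2}\,\frac NC\,\frac{\Delta_c}{\kappa}\bigg[1+\frac{\kappa^2}{4\Delta_c^2}+\frac{\pi^2N}{(\Delta_c\tau)^2}\bigg].
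\end{split}
\label{eq:rates}
\end{equation}
Both kinds of jump operator are local and gauge invariant. The error made in passing from Eq.~\eqref{eq:micro} to Eq.~\eqref{eq:open} is bounded in Sec.~\ref{sec:validity}.

The factor $N$ in $\Gamma$ cannot be removed by reshaping the profiles. Ours have $\overline{s_j^2}=\frac14$. Any real profiles that satisfy Eq.~\eqref{eq:parseval}, even up to one-body terms, have $\max_j\overline{s_j^2}\geq\frac14(1-3/N)$ (App.~\ref{app:pump}).

\section{Results}
\label{sec:results}

\subsection{Topological angle quench}

In the unrotated form, $\theta=\mu_5=0$, the superlattice is static. A quench to $\vartheta_f$ only requires switching on the tilt $F=-g^2a\vartheta_f/2\pi$. For any $\vartheta(t)$, Eq.~\eqref{eq:open} gives exactly (App.~\ref{app:eom})
\begin{align}
\frac{d\langle\bar J\rangle}{dt}={}&-\frac{g^2a}{2N}\sum_n\langle\{\mathcal E_n,h_n\}\rangle-\frac{2m}{N}\sum_n(-1)^n\langle h_n\rangle\notag\\
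&+\frac{2w^2}{N}\langle\hat n_0-\hat n_{N-1}\rangle-\nu\langle\bar J\rangle,
\label{eq:eom}
\end{align}
with $\nu=\gamma/2+\Gamma$. The first two terms are the lattice form of Eq.~\eqref{eq:anomaly}, and the third comes from the ends of the chain. Dissipation adds only a friction term to this equation, and it leaves Amp\`ere's law unchanged.

Let the initial state be stationary under $H$ at $\vartheta=0$. Then $\langle\bar J\rangle$ and the right-hand side of Eq.~\eqref{eq:eom} vanish at $\vartheta=0$, so
\begin{equation}
\frac{d\langle\bar J\rangle}{dt}\bigg|_{0^+}=-\frac{g^2a\,\vartheta_f}{2\pi}\,\bar h,\qquad\bar h=\frac1N\sum_n\langle h_n\rangle_{t=0}.
\end{equation}
For a long chain with a free massless sea, $a\bar h=-N_f/\pi$. The slope is then $\omega^2\vartheta_f/2\pi$ and measures the anomaly coefficient. This signal survives at $m=0$, where the $g=0$ model does not respond to the quench.

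\subsection{Chiral chemical potential quench}

In the rotated form, $\theta=-2\mu_5t$ gives $\dot\Phi_{e,o}=\mathrm{Im}(\dot z_{e,o}/z_{e,o})=\mp m\mu_5^2\cos\theta/(2T_{e,o}^2)$. The exact control schedule is therefore
\begin{equation}
\begin{split}
T_{e,o}^2&=\frac{\mu_5^2}{4}+\Big(w\mp\frac m2\sin\theta\Big)^2,\\
\Delta&=m\cos\theta\Big[1+\frac{\mu_5^2}{8}\big(T_e^{-2}+T_o^{-2}\big)\Big],\\
F&=\frac{m\mu_5^2\cos\theta}{4}\big(T_o^{-2}-T_e^{-2}\big).
\end{split}
\label{eq:schedule}
\end{equation}
Switching on $\mu_5$ adds a tilt impulse of area $\arctan(\mu_5/2w)$ at $t=0$. The schedule holds for all $m$, $\mu_5$ and $g$. At $g=0$ it needs no cavity, and it removes the mapping error reported in Ref.~\cite{GS} for $m/w=0.7$ and $0.9$.

In the unrotated form the quench is a linear ramp of the tilt. Without dissipation the state changes only at order $t^2$, and Eq.~\eqref{eq:eom} gives
\begin{equation}
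\langle\bar J\rangle=-\frac{N_fg^2a\bar h}{2\pi}\,\mu_5t^2+O(t^3).
\end{equation}
For $a\bar h=-N_f/\pi$ this is the onset of $(N_f\mu_5/\pi)(1-\cos\omega t)$, the massless continuum solution, which oscillates around the CME value $N_f\mu_5/\pi$. By contrast, the early-time current found at $g=0$ scales as $m^2\mu_5t^2$~\cite{KK}.

\subsection{Validity of the simulation}
\label{sec:validity}

Let the atoms start in any half-filled state, with the cavity empty. Let $\rho_{\rm at}=R\,(\mathrm{tr}_b\,\varrho)R^\dagger$ be the atomic state given by Eq.~\eqref{eq:micro}. Let $\sigma$ solve Eq.~\eqref{eq:open} with $\sigma(0)=\rho_{\rm at}(0)$. Define the initial root-mean-square flux $\ell_0$ and the range of the light shift $\delta u$ by
\begin{equation}
\ell_0^2=\frac1N\sum_n\langle L_n^2\rangle_{t=0},\quad \delta u=\max_tu_j-\min_tu_j .
\end{equation}

\paragraph*{(i) Error of the many-body state.} At every multiple $t$ of $\tau$,
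\begin{multline}
\tfrac12\|\rho_{\rm at}(t)-\sigma(t)\|_1\leq vt\,\alpha(1+\ln N)\\
+vt\,\tau\big[(G+N\gamma)(1+2\ell_0+vt)+\delta u+N\Gamma\big].
\label{eq:global}
\end{multline}
The first term comes from eliminating the cavity and the second from the finite sweep time. The proof is in App.~\ref{app:global}. It assumes no gap and no cutoff on the field, and the quench enters only through $v$.

\paragraph*{(ii) Effect of dissipation on the current.} Let $\langle\cdot\rangle_H$ refer to unitary evolution under Eq.~\eqref{eq:H} from the same initial state. Then
\begin{multline}
\big|\langle\bar J\rangle_\sigma-\langle\bar J\rangle_H\big|\\
\leq vt\big[200\,\gamma(1+vt)^3+33N_f\Gamma(1+vt)\big].
\label{eq:local}
\end{multline}
The same bound holds for each $J_n$ and $h_n$ (App.~\ref{app:local}). It depends on $N$ and $g$ only through the two rates.

Together the bounds show that the simulator converges to the closed Schwinger model. Fix $N_f$, $g$, $a$, $v$, $t$ and an upper bound on $\ell_0$. For $0<\epsilon\leq1$ choose
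\begin{equation}
\frac{\kappa}{\Delta_c}=\epsilon,\quad C=\frac{N}{\epsilon^2},\quad\tau\propto\frac{\epsilon^2}{N},\quad\Delta_c\tau=\pi N,
\end{equation}
and $|U_0|\propto N^2\ln^2N/\epsilon$. Equation~\eqref{eq:rates} gives $\gamma,\Gamma=O(\epsilon)$, and $\alpha=O(\epsilon/\sqrt N)$. Equation~\eqref{eq:sup} gives $\tau\delta u=O(\epsilon)$. Both right-hand sides are then $O(\epsilon)$, uniformly in $N$. Since $\|\bar J\|\leq v$, the device reproduces the current of Eq.~\eqref{eq:H} to $O(\epsilon)$. All resources are polynomial, and the cooperativity is linear in $N$.

Because $S=0$ between sweeps, $\alpha$ can be changed from one sweep to the next. The bounds then hold with the largest values of their parameters, so they also cover a ramp of $g$ used for state preparation.

To illustrate the scales, take $N=30$, $N_f=1$, $w=2\pi\times370$\,Hz and $wt=6$, as in Ref.~\cite{GS}. Consider either quench in the unrotated form, with $ga=0.2$ and $\ell_0\leq1$. Let $\kappa=2\pi\times100$\,MHz and $C=250$, comparable to fiber cavities~\cite{Colombe}. Let $\Delta_c=2\kappa$, $\tau=0.25\,\mu$s and $\delta u\leq10G$, which calls for $|U_0|$ of order $2\pi\times10$\,MHz. Then $G=1.2w$ and $\alpha\simeq1.5\times10^{-3}$. Equation~\eqref{eq:global} bounds the trace distance for the whole 30-site state by $0.14$. The friction rate is $\nu\simeq0.02w$, so $\omega/\nu\simeq11$.

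At fixed $\omega$ the friction rate falls as $1/N_f$. For $N_f=100$ and $ga=0.02$, a cooperativity $C=2$ already gives $\omega/\nu\simeq17$.

These ratios are figures of merit and not error bounds. The constants in Eq.~\eqref{eq:local} are too large to be informative in either example, and Eq.~\eqref{eq:global} is informative only in the first.

\section{Conclusion and outlook}
\label{sec:concl}

A tilted superlattice and one cavity mode suffice to simulate the lattice Schwinger model with an untruncated electric field, at any mass and coupling and under any uniform chiral drive. This gives the platform of Ref.~\cite{GS} access to the anomalous part of the chiral magnetic current and to its back-reaction on the field. The errors due to the cavity, the sweep, the light shift and both loss channels are bounded explicitly.

The bounds are statements about Eq.~\eqref{eq:micro} at a given lattice spacing. That equation assumes tight binding, point-like sites and uniform cavity coupling. It omits interband heating, free-space scattering of cavity photons and calibration errors. We have not designed an apparatus that combines the quoted parameters, and the single-flavor case needs a cavity near the best available. Arrays of many tubes are much less demanding, and Fermi gases with cavity-mediated interactions have already been realized~\cite{Helson}.

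Finally, by Eq.~\eqref{eq:S} the cavity amplitude traces out $L_n$ link by link during each sweep. The light leaving the cavity could therefore be used to monitor the electric field during a quench or during string breaking.

\appendix

\section{Equations of motion on the lattice}
\label{app:eom}

Let $B_n=z_n\sum_f\chi_{n+1,f}^\dagger\chi_{n,f}$, so that $h_n=-B_n-B_n^\dagger$ and $J_n=i(B_n-B_n^\dagger)$. We write $\Hh=\sum_nh_n$. A hop across a link changes only the flux on that link, $[L_{n'},B_n]=-\delta_{nn'}B_n$. Hence
\begin{equation}
[\Hh,L_n]=iJ_n,\qquad[L_{n'},J_n]=i\delta_{nn'}h_n .
\label{eq:alg}
\end{equation}
These relations hold both before and after the transformation $R$. The first is Amp\`ere's law. The second gives $i[\mathcal E_n^2,J_n]=-\{\mathcal E_n,h_n\}$, the first term of Eq.~\eqref{eq:eom}.

The mass term follows from $[\sum_j(-1)^j\hat n_j,B_n]=-2(-1)^nB_n$. For $z_n=iw$ and $B=\sum_nB_n$, the hopping contributes
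\begin{equation}
i[\Hh,N\bar J]=2[B^\dagger,B]=2w^2(\hat n_0-\hat n_{N-1}).
\end{equation}
For Hermitian $X$ one has $\D[X]=-\frac12\ad_X^2$, where $\ad_X=[X,\cdot\,]$, and the same form acts on observables. Each of $L_n$, $\hat n_{n,f}$ and $\hat n_{n+1,f}$ thus damps $\chi_{n+1,f}^\dagger\chi_{n,f}$ at half its rate, and none affects $L_n$. This gives $\nu=\gamma/2+\Gamma$.

\section{Properties of the pump profile}
\label{app:pump}

Equation~\eqref{eq:s} gives $s(x)-s(x-1)=N^{-1}\sum_ke^{ikx}$, and the geometric sum yields Eq.~\eqref{eq:p}. Thus $p(0)=1$, and $p$ vanishes at integers not divisible by $N$. In particular all $p_n$ with $0\leq n\leq N-2$ vanish at multiples of $\tau$. Both $s$ and $p$ change sign under $x\to x+N$, so quadratic expressions have period $\tau$.

The waves $e^{ikx}$ are orthogonal on any interval of length $N$. For $|n-n'|<N$ this gives
\begin{equation}
\overline{p_np_{n'}}=\frac1{N^2}\sum_ke^{ik(n'-n)}=\frac{\delta_{nn'}}{N}.
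\label{eq:orth}
\end{equation}
For $|x|\leq N/2$ one has $|p(x)|\leq\min\{1,1/(2|x|)\}$. Integrating over this interval,
\begin{equation}
\sum_n\overline{|p_n|}\leq1+\ln N .
\label{eq:leb}
\end{equation}

Since $s(0)=\frac12$, Eq.~\eqref{eq:p} gives $s(n)=\frac12$ for $n=0,\dots,N-1$. A combination of the $N$ waves is fixed by its values at these points, so $s(x)=\frac12\sum_{n=0}^{N-1}p(x-n)$. Equation~\eqref{eq:orth} then gives $\overline{s_j^2}=\frac14$.

The Fourier coefficients of $s'$ are $k/[2N\sin(k/2)]\leq\pi/(2N)$. Therefore $\overline{\dot s_j^2}\leq\pi^2N/(4\tau^2)$. Using $\overline{s_j\dot s_j}=0$,
\begin{equation}
\overline{|\eta_j|^2}=\frac{\alpha^2}{4}\Big(\Delta_c^2+\frac{\kappa^2}{4}+4\overline{\dot s_j^2}\Big),
\end{equation}
which yields the bound on $\Gamma$ in Eq.~\eqref{eq:rates}. The rate $\gamma=\kappa\alpha^2/N$ follows from Eq.~\eqref{eq:orth}. Summing the moduli of the Fourier coefficients gives
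\begin{equation}
|s_j|\leq1+\ln N,\qquad|\dot s_j|\leq\frac{\pi N}{2\tau}.
\label{eq:sup}
\end{equation}

For the lower bound on the intensity, let $s_j(t)$ be any real profiles that satisfy Eq.~\eqref{eq:parseval} up to one-body terms. Take a configuration in which one tube has sites $0,1$ filled and sites $N-2,N-1$ empty. Consider the moves $0\to N-2$ and $1\to N-1$. Each lowers the flux by one along its path, and the paths share $N-3$ links. The mixed second difference with respect to the two moves removes all one-body terms and leaves
\begin{equation}
\overline{(s_{N-2}-s_0)(s_{N-1}-s_1)}=\frac{N-3}{N}.
\end{equation}
By the Cauchy-Schwarz inequality, the left side is at most $4\max_j\overline{s_j^2}$.

\section{Proof of the bound~\eqref{eq:global}}
\label{app:global}

We work in the Rice-Mele frame, since $R$ preserves the trace distance and the dissipators. Apart from $\Hh$, all atomic operators in Eq.~\eqref{eq:micro} are diagonal in the occupation basis, including any impulses. We use repeatedly that Lindblad evolution contracts the trace norm.

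\subsection{Elimination of the cavity}

We use a conditional displacement, as in the theory of dispersive qubit readout~\cite{Gambetta}. Let $\rho(t)$ solve the atomic equation $\dot\rho=-i[H_{\rm RM},\rho]+\mathcal G(t)\rho$ from the given initial state, where
\begin{align}
\mathcal G(t)={}&-i\,\ad_{GS^2+\sum_ju_j\hat n_j}+\kappa\alpha^2\D[S]\notag\\
&+\sum_{j,f}\Gamma_j\D[\hat n_{j,f}].
\end{align}
Define the trial state
\begin{equation}
\varrho'=V\big(\rho\otimes|0\rangle\langle0|\big)V^\dagger,\qquad V=e^{\alpha S(b^\dagger-b)} .
\end{equation}
It is a finite combination of coherent states, so all expressions below are well defined.

In a fixed configuration $\xi=\alpha S(t)$ is a real number. By Eq.~\eqref{eq:pump}, the first line of Eq.~\eqref{eq:Hc} becomes
\begin{align}
H_\xi={}&-\Delta_c(b^\dagger-\xi)(b-\xi)+\Delta_c\xi^2\notag\\
&+i(\dot\xi+\kappa\xi/2)(b^\dagger-b).
\end{align}
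The coherent state $|\xi\rangle$ obeys $\partial_t|\xi\rangle=\dot\xi(b^\dagger-b)|\xi\rangle$ and $b^\dagger b|\xi\rangle=[\xi(b^\dagger-b)+\xi^2]|\xi\rangle$. Hence
\begin{equation}
\Big(\!-iH_\xi-\frac\kappa2b^\dagger b\Big)|\xi\rangle=\Big[\partial_t-\Big(i\Delta_c+\frac\kappa2\Big)\xi^2\Big]|\xi\rangle .
\end{equation}
The jump term multiplies $|\xi\rangle\langle\xi'|$ by $\kappa\xi\xi'$. In total, the cavity terms act on $|\xi\rangle\langle\xi'|$ as
\begin{equation}
\partial_t-i\Delta_c(\xi^2-\xi'^2)-\frac\kappa2(\xi-\xi')^2 .
\end{equation}
The last two terms are the matrix elements of $-i\,\ad_{GS^2}+\kappa\alpha^2\D[S]$. All other diagonal operators commute with $V$. So $\varrho'$ solves Eq.~\eqref{eq:micro} up to the residual
\begin{equation}
-i[\Hh,V]\big(\rho\otimes|0\rangle\langle0|\big)V^\dagger+\mathrm{h.c.}
\end{equation}

The hopping term of one flavor on link $n$ either annihilates a configuration or maps it to a single other one, with distinct images. It changes $\xi$ by $\pm\alpha p_n$. Since $\||\xi\rangle-|\xi'\rangle\|\leq|\xi-\xi'|$ for real amplitudes, its commutator with $V$ has norm at most $T_n\alpha|p_n|$ on the cavity vacuum. The residual therefore has trace norm at most $2v\alpha\sum_n|p_n|$.

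At multiples of $\tau$, including $t=0$, we have $V=1$. Duhamel's formula and Eq.~\eqref{eq:leb} give, at these times,
\begin{equation}
\tfrac12\|\mathrm{tr}_b\,\varrho-\rho\|_1\leq vt\,\alpha(1+\ln N).
\label{eq:stepA}
\end{equation}

\subsection{Average over the sweep}

By Eq.~\eqref{eq:orth}, replacing $\mathcal G$ by $\overline{\mathcal G}$ gives Eq.~\eqref{eq:open} in the Rice-Mele frame. For $0\leq r\leq1$, let $\rho_r$ evolve with the Lindblad generator
\begin{equation}
\mathcal L_r=-i\,\ad_{H_{\rm RM}}+r\mathcal G+(1-r)\overline{\mathcal G},
\end{equation}
and let $\mathcal U_r$ be its propagator. Then $\rho_1=\rho$ and $\rho_0=\sigma$.

The superoperator $\mathcal K(t)=\int_0^t(\mathcal G-\overline{\mathcal G})\,dt'$ vanishes at multiples of $\tau$. At these times an integration by parts gives
\begin{align}
\partial_r\rho_r(t)&=\int_0^t\mathcal U_r(t,t')\,\dot{\mathcal K}\rho_r\,dt'\notag\\
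&=\int_0^t\mathcal U_r(t,t')\,[\mathcal L_r,\mathcal K]\rho_r\,dt' .
\end{align}
Superoperators built from diagonal operators commute with each other, so only the hopping survives in the commutator:
\begin{equation}
\|\rho-\sigma\|_1\leq\max_r\int_0^t\big\|[\ad_{\Hh},\mathcal K]\rho_r\big\|_1dt' .
\label{eq:interp}
\end{equation}

We first bound the flux in the state $\rho_r$. Let $\ell^2=N^{-1}\sum_n\langle L_n^2\rangle$. Only hopping changes it, and $d\langle L_n^2\rangle/dt=-\langle\{L_n,J_n\}\rangle\leq2v\langle L_n^2\rangle^{1/2}$. Summing over $n$ gives $d\ell^2/dt\leq2v\ell$, so
\begin{equation}
\ell(t)\leq\ell_0+vt .
\label{eq:ell}
\end{equation}

Next define the real symmetric matrix
\begin{equation}
M_{nn'}(t)=\frac1\tau\int_0^t\big(Np_np_{n'}-\delta_{nn'}\big)dt' .
\end{equation}
It has period $\tau$. For $0\leq t\leq\tau$, Eq.~\eqref{eq:orth} shows that it is the difference of two matrices lying between $0$ and $1$. Hence $\|M\|\leq1$. The operators $A_n=\sum_{n'}M_{nn'}L_{n'}$ then obey $\sum_nA_n^2\leq\sum_nL_n^2$, and
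\begin{equation}
\sum_n\|A_n\rho_r\|_1\leq\sum_n\langle A_n^2\rangle^{1/2}\leq N\ell .
\label{eq:A}
\end{equation}
We now bound the contributions of the four parts of $\mathcal K$ to the integrand of Eq.~\eqref{eq:interp}.

\paragraph*{Coulomb term.} This part is $-i\,\ad_K$ with $K=(G\tau/N)\sum_nL_nA_n$. By Eq.~\eqref{eq:alg},
\begin{equation}
[\Hh,K]=\frac{G\tau}{N}\sum_n\big(2iJ_nA_n-M_{nn}h_n\big).
\end{equation}
By Eq.~\eqref{eq:A} it contributes at most $2v\tau G(1+2\ell)$.

\paragraph*{Cavity loss.} This part is $-\frac12\gamma\tau\sum_n\ad_{L_n}\ad_{A_n}$. Its commutator with $\ad_{\Hh}$ is
\begin{equation}
-\frac{\gamma\tau}{2}\sum_n\big(2i\,\ad_{J_n}\ad_{A_n}-M_{nn}\ad_{h_n}\big).
\end{equation}
It contributes at most $v\tau N\gamma(1+4\ell)\leq2v\tau N\gamma(1+2\ell)$.

\paragraph*{Light shift.} This part is $-i\sum_jy_j\ad_{\hat n_j}$ with $y_j=\int_0^t(u_j-\overline{u_j})\,dt'$. Since $u_{j+1}(t)=u_j(t-\tau/N)$, the quantity $y_j-y_{j+1}$ is a difference of two integrals of $u_j$ over intervals of length $\tau/N$. Thus $|y_j-y_{j+1}|\leq\tau\delta u/N$, and the contribution is at most $2v\tau\delta u$.

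\paragraph*{Spontaneous emission.} This part is $\sum_{j,f}Y_j\D[\hat n_{j,f}]$, with $Y_j=\int_0^t(\Gamma_j-\Gamma)\,dt'$ and $|Y_j|\leq\Gamma\tau$. For $Z=1-2\hat n_{j,f}$,
\begin{equation}
\D[\hat n_{j,f}]\rho=\tfrac14(Z\rho Z-\rho).
\label{eq:Z}
\end{equation}
Conjugation by $Z$ flips the sign of at most two hopping terms, so $\|Z\Hh Z-\Hh\|\leq4v/N_f$. Each pair $(j,f)$ then contributes at most $2v\Gamma\tau/N_f$, for a total of $2v\tau N\Gamma$.

We insert the four bounds in Eq.~\eqref{eq:interp} and integrate using Eq.~\eqref{eq:ell}. This bounds $\frac12\|\rho-\sigma\|_1$ by the second line of Eq.~\eqref{eq:global}. Adding Eq.~\eqref{eq:stepA} completes the proof.

\section{Proof of the bound~\eqref{eq:local}}
\label{app:local}

We follow the light-cone approach to the stability of analog simulators~\cite{Trivedi}. An extra step is needed because the norm of the jump operator $L_n$ grows with $N$.

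Let $O=\sum_f(\zeta\chi_{l+1,f}^\dagger\chi_{l,f}+\mathrm{h.c.})$ with $N_f|\zeta|\leq1$. This includes $J_l/v$ and $h_l/v$. Write $X(t_1)$ for the Heisenberg evolution of $X$ under $H$ from a reference time $t_0$ to $t_1$. Duhamel's formula gives
\begin{align}
|\langle O\rangle_\sigma-\langle O\rangle_H|\leq\int_0^tdt_0\Big[&\gamma\sum_n\|\D[L_n]O(t)\|\notag\\
+\Gamma\sum_{j,f}&\|\D[\hat n_{j,f}]O(t)\|\Big].
\label{eq:duh}
\end{align}

\subsection{Light cone}

Let $\mathfrak A_n$ be the algebra generated by $L_n$ and by the hopping and number operators on sites $n$ and $n+1$. Then $\mathfrak A_n$ and $\mathfrak A_{n'}$ commute for $|n-n'|\geq2$. The evolution generated by the diagonal part of $H$ maps each $\mathfrak A_n$ onto itself, since it multiplies a hop on link $n$ by a function of $L_n$. The Lieb-Robinson argument in the interaction picture~\cite{LR,NRSS} therefore applies, as follows.

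Fix $X\in\mathfrak A_n$ with $\|X\|\leq1$. Let $c^{(k)}(t_2)$ be the supremum of $\|[X(t_1),Y(t_2)]\|$ over $Y\in\mathfrak A_k$ with $\|Y\|\leq1$. In the interaction picture only $h_{k-1}$, $h_k$ and $h_{k+1}$ act on $Y$. The Jacobi identity then gives
\begin{equation}
c^{(k)}(t_2)\leq c^{(k)}(t_1)+2v\!\!\sum_{|k'-k|\leq1}\int_{t_1}^{t_2}c^{(k')}dt' .
\end{equation}
The initial value is at most $2$, and it vanishes for $|k-n|\geq2$. Iteration yields $c^{(l)}(t)\leq2\sum_{r\geq|n-l|-1}(6vt)^r/r!$, with $r$ a nonnegative integer. Hence, for all $t_0\leq t_1\leq t$,
\begin{equation}
\|[X(t_1),O(t)]\|\leq c_n\equiv2\min\big\{1,e^{6evt+1-|n-l|}\big\}.
\end{equation}
Comparison with an integral gives
\begin{equation}
\sum_nc_n\leq2(5+12e\,vt)\leq66(1+vt).
\label{eq:cone}
\end{equation}

\subsection{Sum over the jump operators}

Assign site $j$ to the link $n=\min\{j,N-2\}$, so that each link is used at most twice. Equation~\eqref{eq:Z} gives $\|\D[\hat n_{j,f}]O(t)\|\leq c_n/4$. The second sum in Eq.~\eqref{eq:duh} is thus at most $33N_f(1+vt)$.

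For the first sum we use Amp\`ere's law to express the flux through bounded currents:
\begin{equation}
L_n=L_n(t_1)+\int_{t_0}^{t_1}J_n(t')\,dt' .
\label{eq:amp}
\end{equation}
Let $O'=[L_l,O]$, and note that $\|O'\|\leq1$ and $[L_l,O']=O$. Equation~\eqref{eq:amp} with $t_1=t$ gives
\begin{equation}
[L_n,O(t)]=\delta_{nl}O'(t)+\int_{t_0}^t[J_n(t_1),O(t)]\,dt_1 .
\label{eq:first}
\end{equation}
This has norm at most $\delta_{nl}+vt\,c_n$.

We commute once more with $L_n$. By Eq.~\eqref{eq:amp}, the first term of Eq.~\eqref{eq:first} contributes at most $\delta_{nl}(1+2vt)$. The integrand becomes
\begin{equation}
\big[[L_n,J_n(t_1)],O(t)\big]+\big[J_n(t_1),[L_n,O(t)]\big].
\label{eq:second}
\end{equation}
Equations~\eqref{eq:alg} and~\eqref{eq:amp} give
\begin{equation}
[L_n,J_n(t_1)]=ih_n(t_1)+\int_{t_0}^{t_1}[J_n(t'),J_n(t_1)]\,dt' .
\end{equation}
By the Jacobi identity, the first term of Eq.~\eqref{eq:second} is then at most $v(1+4vt)c_n$ in norm. The second is at most $2v(\delta_{nl}+vt\,c_n)$. Integrating over $t_1$ and collecting terms,
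\begin{equation}
\|\ad_{L_n}^2O(t)\|\leq\delta_{nl}(1+4vt)+vt(1+6vt)c_n .
\end{equation}
With $\D[L_n]=-\frac12\ad_{L_n}^2$ and Eq.~\eqref{eq:cone}, the first sum in Eq.~\eqref{eq:duh} is at most $200(1+vt)^3$. Setting $O=J_l/v$ and averaging over $l$ gives Eq.~\eqref{eq:local}.

\end{document}
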